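\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\def\DD{{\mathbb D}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\boite}{\mbox{}\hfill\rule{2mm}{2mm}\medskip}

\title{Pointwise constrained extremal problems in Hardy spaces\\
on arbitrary subsets of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider best approximation in $L^p(I)$, where $I$ is a subset of the unit
circle, by functions $g$ of the Hardy space $H^p$ such that $|g-\psi|\le M$
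off $I$. For $p=2$, $\psi=0$ and sets $I$ whose boundary has measure zero,
Baratchart, Leblond and Seyfert proved that the constraint is saturated almost
everywhere, and they characterized the solution by a critical point equation.
We prove saturation and a necessary and sufficient critical point equation for
every measurable $I$, all $\psi,M\in L^p$ and every $1\le p<\infty$. No
constraint qualification is needed: the only exceptions are the trivial ones,
when there is at most one admissible function or when the data can be matched
exactly. The equation is set in the Smirnov class, and we show that
summability of its logarithm is the best general bound on the Lagrange
multiplier. We also answer two further questions of the same authors, on the
derivative of the dual functional and on bounded mean oscillation of the
solution.

\medskip\noindent
{\bf Key-words:} Hardy spaces, Smirnov class, bounded extremal problems,
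Lagrange multipliers, Carleman formulas.
\end{abstract}

\section{Introduction}
\label{intro}
A function in the Hardy space $H^p$ of the unit disk $\DD$ is determined by
its values on any subset $I$ of the circle $\TT$ having positive measure, and
the formulas of Carleman, Goluzin and Krylov reconstruct it from these values
\cite{Aizenberg,GoKry}. When $J=\TT\setminus I$ has positive measure as well,
the reconstruction is unstable. Indeed, for $1\le p<\infty$, any $f\in L^p(I)$
can be approximated on $I$ by $H^p$-functions, but these blow up on $J$ unless
$f$ is itself the trace of such a function. Bounded extremal problems restore
stability by restricting the behaviour of the approximant on $J$. Here the
restriction is pointwise, and the problem reads as follows.

\begin{description}
\item[$BEP$:] Let $1\le p<\infty$, $f\in L^p(I)$ and $\psi,M\in L^p(J)$ with
$M\ge0$. In the set of admissible functions
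\begin{equation}
\label{defC}
\cC=\{g\in H^p;\ |g-\psi|\le M\ \mbox{a.e. on } J\},
\end{equation}
find $g_0$ such that
\begin{equation}
\label{problem}
\|f-g_0\|_{L^p(I)}=\min_{g\in\cC}\|f-g\|_{L^p(I)}.
\end{equation}
\end{description}
In system identification, $f$ stands for measurements of a transfer function
in a frequency band $I$, the reference function $\psi$ for its expected
behaviour outside the band, and the gauge $M$ for the tolerance at each
frequency.

Problems where the constraint bears on the norm $\|g-\psi\|_{L^p(J)}$ go back
to Krein and Nudel'man \cite{KN}. They were studied in \cite{ABL} for $p=2$,
in \cite{BL} for $1\le p<\infty$, in \cite{BLP} for $p=\infty$, and in
\cite{BLPo} with additional interpolation conditions.

The pointwise problem was taken up by Baratchart, Leblond and Seyfert
\cite{BLS}, for $p=2$ and $\psi=0$.\footnote{Statements and questions from
\cite{BLS} are quoted after the 2009 text.} Their main results say that,
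trivial cases aside, $|g_0|=M$ a.e. on $J$ \cite[thm 2]{BLS}, and that $g_0$
is characterized by this property together with a critical point equation,
whose multiplier $\lambda$ satisfies $\lambda M^2\in L^1(J)$
\cite[thm 4, cor. 3]{BLS}. Both results assume that the boundary $\partial I$
has measure zero. The authors ask how far this assumption can be relaxed, and
they leave open the case of a reference function which is not the trace of a
Hardy function. They return to the problem in \cite{BLS2}, for finite unions
of arcs, in connection with polynomial approximation. Schneck \cite{Schneck}
treats a related problem in $L^p$, with continuous data and a bound on $|g|$
over the whole circle.

The present paper removes the restrictions on $I$, on $\psi$ and on $p$.
Suppose only that $\cC$ has more than one element and that $f$ is not the
trace of one of them. We prove that $g_0\in H^p$ solves (\ref{problem}) if and
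only if $|g_0-\psi|=M$ a.e. on $J$ and there is a function $\lambda\ge0$ on
$J$ with the following two properties. First, the function equal to
\[
|g_0-f|^{p-2}(g_0-f)\ \mbox{ on } I,\qquad \lambda\,(g_0-\psi)\ \mbox{ on } J,
\]
is the complex conjugate of a function of the Smirnov class vanishing at $0$.
Second, $\lambda\,(M^2-|g-\psi|^2)$ is summable for each $g\in\cC$, that is,
the Lagrangian is finite on $\cC$. For $p=2$ and $\psi=0$ this is exactly the
characterization in \cite{BLS}, now valid for every measurable $I$. For
general $\psi$ the condition $\lambda M^2\in L^1(J)$ cannot be kept: even when
$M=1$ and $f,\psi$ are unimodular, no positive power of $\lambda$ need be
summable. The range of exponents is optimal too, since saturation fails for
$p=\infty$.

The arguments of \cite{BLS} rest on multiplicative variations of $g_0$
localized in the interior of $I$ or of $J$. These interiors may now be empty,
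and such variations do not preserve the constraint when $\psi\neq0$. Moreover,
it may happen that no admissible function stays uniformly inside the
constraint, so that the usual multiplier rules of convex analysis do not
apply. We construct $\lambda$ as an almost everywhere limit of approximate
multipliers, by means of Koml\'os' theorem \cite{Komlos}. The converse is the
more delicate half, because the functions whose mean should vanish are not
known to be summable. We get around this with a family of variations indexed
by functions of positive real part.

Two sources of these ideas should be acknowledged. Convergence in measure as a
substitute for weak compactness in $L^1$ is the theme of Bukhvalov and
Lozanovskii \cite{BuLo}. Nearly extremal dual functions, and division by
functions of positive real part, both appear in the treatment of the
Adamyan--Arov--Krein theorems \cite{AAK} on the indeterminate Nehari problem
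given in \cite[ch. IV, sec. 4--5]{Garnett}.

Section \ref{notprel} collects notation and known facts. Existence,
uniqueness and saturation are proved in section \ref{wposed}, and the critical
point equation in section \ref{critpsec}. In section \ref{Carlsec} we
specialize to $p=2$, extend the duality and Carleman formulas of \cite{BLS},
and answer two more questions raised there. Section \ref{sharp} contains the
examples which show that our statements are sharp.

\section{Notation and preliminaries}
\label{notprel}
We write $\ell$ for normalized Lebesgue measure on $\TT$. Relations between
functions on $\TT$ are understood to hold a.e. Throughout, $1\le p<\infty$ and
$1/p+1/q=1$, the set $J\subset\TT$ is measurable with $\ell(J)>0$, and
$I=\TT\setminus J$. In problem (\ref{problem}) we always assume $\ell(I)>0$.
The lemmas do not involve $f$, and they hold for $J=\TT$ as well. As in
\cite{BLS}, $h_1\vee h_2$ is the function equal to $h_1$ on $I$ and to $h_2$
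on $J$.

The following facts can be found in \cite{Duren,Garnett}. The Smirnov class
$N^+$ consists of the quotients of $H^\infty$-functions by outer
$H^\infty$-functions, which we identify with their boundary values. It is an
algebra, and $N^+\cap L^s(\TT)=H^s$ for $0<s\le\infty$. If $F\in N^+$ is not
the zero function then $\log|F|\in L^1(\TT)$, and in particular $F\neq0$ a.e.
We put $N_0^+=zN^+$ and $H_0^s=zH^s$, and we let $\bar N_0^+$, $\bar H_0^s$ be
the sets of complex conjugates on $\TT$. Thus
\begin{equation}
\label{mean}
\int_\TT F\,d\ell=0\qquad\mbox{if } F\in N_0^+\cap L^1(\TT).
\end{equation}
The orthogonal projections of $L^2(\TT)$ onto $H^2$ and $\bar H_0^2$ are
denoted by ${\bf P}_+$ and ${\bf P}_-$.

The Riesz--Herglotz transform of a real function $\phi\in L^1(\TT)$ is
\[
\cH\phi(z)=\int_\TT\frac{\xi+z}{\xi-z}\,\phi(\xi)\,d\ell(\xi),\qquad z\in\DD.
\]
It has boundary values $\phi+i\widetilde\phi$, where $\widetilde\phi$ is the
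conjugate function. If $\rho>0$ and $\log\rho\in L^1(J)$, we let
$w_\rho=\exp\cH(0\vee\log\rho)$. This is the outer function with modulus
$1\vee\rho$, and it is invertible in $N^+$. By Kolmogorov's theorem,
$T\,\ell\{|\cH\phi|>T\}$ is at most a constant times $\|\phi\|_{L^1(\TT)}$.
Two standard consequences are
\begin{equation}
\label{Kolm}
\lim_{T\to\infty}T\,\ell\{|\cH\phi|>T\}=0,\qquad
\int_\TT|\widetilde\phi|^{1/2}\,d\ell\le C_0\|\phi\|_{L^1(\TT)}^{1/2},
\end{equation}
with $C_0$ an absolute constant. The first follows on approximating $\phi$ by
trigonometric polynomials, the second on integrating the distribution
function.

Let $\cP$ be the class of holomorphic functions with positive real part in
$\DD$. If $K\in\cP$, then $K$ and $1/K$ lie in $N^+$, and $\re K$ is summable
on $\TT$.

For $E\subset\TT$ and $\phi\in L^p(E)$, let $\cD_p(\phi)\subset L^q(E)$
consist of the measurable functions $d$ such that $d=|\phi|^{p-2}\phi$ where
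$\phi\ne0$, while at points where $\phi=0$ we require $d=0$ if $p>1$ and
$|d|\le1$ if $p=1$. For $p>1$ there is just one such $d$. Let $S\subset L^p(E)$
be convex, $g_0\in S$ and $f\in L^p(E)$ with $f\ne g_0$. Then $g_0$ is a
nearest point to $f$ in $S$ if and only if some $d\in\cD_p(g_0-f)$ satisfies
\begin{equation}
\label{nearest}
\re\int_E\bar d\,(g-g_0)\,d\ell\ge0,\qquad g\in S.
\end{equation}
Sufficiency comes from H\"older's inequality. For necessity, one separates $S$
from the open ball with center $f$ and radius $\|f-g_0\|_{L^p(E)}$, and uses
the case of equality in H\"older's inequality.

Lastly, Koml\'os' theorem \cite{Komlos} states that a bounded sequence in
$L^1(\TT)$ has a subsequence whose arithmetic means converge a.e. to a
summable function. We use it in the following well-known form.

\begin{lemma}
\label{komlos}
A bounded sequence in $H^1$ (resp. $H^1_0$) has a subsequence whose arithmetic
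means converge a.e. on $\TT$ to a member of $H^1$ (resp. $H_0^1$).
\end{lemma}
{\sl Proof.}
Let $S_n$ be the means given by Koml\'os' theorem and $G\in L^1(\TT)$ their
limit. The functions $|S_n-G|^{1/2}$ are bounded in $L^2(\TT)$ and tend to $0$
a.e., hence they tend to $0$ in $L^1(\TT)$. As $H^{1/2}$ is complete, we get
$G\in H^{1/2}\cap L^1(\TT)=H^1$. For $H_0^1$, divide by $z$.
\boite

\section{Well-posedness and saturation of the constraint}
\label{wposed}
The set $\cC$ in (\ref{defC}) is closed and convex in $H^p$. We say that $f$
\emph{extends to} $\cC$ if $f=g_{|_I}$ for some $g\in\cC$.

\begin{theorem}
\label{saturation}
If $\cC\neq\emptyset$, then problem {\rm(\ref{problem})} has a unique solution
$g_0$. If $\cC$ has more than one element and $f$ does not extend to $\cC$,
then
\[
|g_0-\psi|=M\quad\mbox{a.e. on } J.
\]
\end{theorem}

Note that uniqueness holds for $p=1$ as well. The proof uses two lemmas, the
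first of which tells us what room the constraint leaves.

\begin{lemma}
\label{room}
The set $\cC$ has more than one element if and only if
$\log(M-|g-\psi|)\in L^1(J)$ for some $g\in\cC$. In this case
$\log M\in L^1(J)$.
\end{lemma}
{\sl Proof.}
Let $g$ be the midpoint of two distinct members $g_1,g_2$ of $\cC$. By the
parallelogram identity,
\[
|g_1-g_2|^2/4\le M^2-|g-\psi|^2\le 2M\,(M-|g-\psi|)\quad\mbox{on } J.
\]
Since $\log|g_1-g_2|$ and $\log^+M$ are summable, so are $\log(M-|g-\psi|)$
and $\log M$. Conversely, if $\delta=M-|g-\psi|$ has summable logarithm, then
$g+w_\delta\in\cC$.
\boite

The second lemma produces a Lagrange multiplier. Let $\Lambda$ be the cone of
measurable functions $\lambda:J\to[0,\infty)$ such that
\begin{equation}
\label{defLambda}
\int_J\lambda\,\bigl(M^2-|g-\psi|^2\bigr)\,d\ell<\infty
\qquad\mbox{for every } g\in\cC.
\end{equation}
This cone depends on the constraint only. Given $g_0\in\cC$, we shall always
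write $u=g_0-\psi$ on $J$. At those points where $|u|=M$, every $g\in\cC$
satisfies
\begin{equation}
\label{ident}
2\re\bigl(\bar u\,(g_0-g)\bigr)=M^2-|g-\psi|^2+|g-g_0|^2\ge|g-g_0|^2.
\end{equation}
For $k\in L^q(\TT)$, we call $\lambda\in\Lambda$ a \emph{multiplier for}
$(g_0,k)$ if
\begin{equation}
\label{mult}
\lambda\,(M-|u|)=0\ \mbox{ on } J\qquad\mbox{and}\qquad
F:=k+(0\vee\lambda\bar u)\in N_0^+.
\end{equation}

\begin{lemma}
\label{necess}
Assume that $\cC$ has more than one element. Let $g_0\in\cC$ and
$k\in L^q(\TT)$ be such that
\begin{equation}
\label{VI}
\re\int_\TT k\,(g-g_0)\,d\ell\ge0,\qquad g\in\cC.
\end{equation}
Then there is a multiplier $\lambda$ for $(g_0,k)$ such that
\begin{equation}
\label{bound}
\int_J\lambda\,\bigl(M^2-|g-\psi|^2+|g-g_0|^2\bigr)\,d\ell
\le2\re\int_\TT k\,(g-g_0)\,d\ell,\qquad g\in\cC.
\end{equation}
\end{lemma}
{\sl Proof.}
Pick a dense sequence $(\gamma_j)_{j\ge1}$ in $\cC$. By Lemma \ref{room} we
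may arrange that $\delta=M-|\gamma_1-\psi|$ has summable logarithm. Put
\[
m=1+\sum_{j\ge1}2^{-j}\frac{|\gamma_j-g_0|}{1+\|\gamma_j-g_0\|_{L^p(\TT)}}
\in L^p(\TT),
\]
and let $X=L^1(m\,d\ell)$, a space which contains $L^q(\TT)$. Let $B$ be the
space of bounded measurable functions on $\TT$ that vanish on $I$, and set
\[
\sigma(b)=\int_J\bigl(M|b|-\re(bu)\bigr)\,d\ell,\qquad b\in B.
\]
The integrand is non-negative and $\sigma$ is sublinear. Hence
\[
\Gamma=\{(G-b,t);\ G\in H_0^\infty,\ b\in B,\ t\ge\sigma(b)\}
\]
is a convex cone in $X\times\RR$.

\emph{We claim} that $(k,0)$ lies in the closure of $\Gamma$. If not, the
Hahn--Banach theorem provides $s\in\RR$ and a function $v$, with $v/m$
bounded, such that
\[
\re\int_\TT kv\,d\ell<0\le\re\int_\TT(G-b)v\,d\ell+st
\]
for all $G\in H_0^\infty$, $b\in B$ and $t\ge\sigma(b)$. Taking $b=0$, we find
that $s\ge0$ and that $v$ annihilates $H_0^\infty$. As $v\in L^p(\TT)$, this
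means $v\in H^p$. Taking $G=0$ and $t=\sigma(b)$, we get
\[
\re\int_Jb\,(v+su)\,d\ell\le s\int_JM|b|\,d\ell,\qquad b\in B,
\]
so that $|v+su|\le sM$ on $J$. Then $|v+(s+1)u|\le(s+1)M$, in other words
$g_0+v/(s+1)\in\cC$. This contradicts (\ref{VI}) and proves the claim.

Thus there are $G_n\in H_0^\infty$ and $b_n\in B$ with
\begin{equation}
\label{approx}
\int_\TT|G_n-b_n-k|\,m\,d\ell\to0,\qquad\sigma(b_n)\to0.
\end{equation}
For fixed $j$, the function $(\gamma_j-g_0)/m$ is bounded and
$G_n(\gamma_j-g_0)$ has zero mean. Therefore (\ref{approx}) implies
\begin{equation}
\label{limj}
\begin{split}
\int_J\bigl(M|b_n|-\re(b_n(\gamma_j-\psi))\bigr)\,d\ell
&=\sigma(b_n)+\re\int_\TT(G_n-b_n)(\gamma_j-g_0)\,d\ell\\
&\longrightarrow\ \re\int_\TT k\,(\gamma_j-g_0)\,d\ell.
\end{split}
\end{equation}
The integrand on the left is non-negative, and for $j=1$ it is at least
$\delta|b_n|$. So, with $w=w_{\min(1,\delta)}$, the norms
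\[
\|wG_n\|_{L^1(\TT)}\le\|G_n-b_n\|_{L^1(\TT)}+\int_J\delta|b_n|\,d\ell
\]
are bounded. Relations (\ref{approx}), and with them (\ref{limj}), persist
when $(G_n,b_n)$ is replaced by a subsequence or by its arithmetic means. By
Lemma \ref{komlos} we may thus assume that $G_n$ converges a.e. to some
$F\in w^{-1}H_0^1\subset N_0^+$. After a further extraction, $G_n-b_n\to k$
a.e. Then $b_n$ converges a.e. to $b=F-k$, and $b=0$ on $I$.

Since $\sigma(b_n)\to0$, Fatou's lemma gives $M|b|=\re(bu)$ on $J$. Recall
that $|u|\le M$ and $M>0$. Wherever $b\ne0$, we must therefore have $|u|=M$
and $bu=M|b|$. This is (\ref{mult}) with $\lambda=|b|/M$. Next, Fatou's lemma
in (\ref{limj}) yields
\[
\int_J\lambda\re\bigl(\bar u\,(g_0-\gamma_j)\bigr)\,d\ell
\le\re\int_\TT k\,(\gamma_j-g_0)\,d\ell,
\]
which by (\ref{ident}) is (\ref{bound}) for $g=\gamma_j$. Any $g\in\cC$ is the
limit, in $L^p(\TT)$ and a.e., of a sequence taken from the $\gamma_j$, so one
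more application of Fatou's lemma gives (\ref{bound}) in general. In
particular $\lambda\in\Lambda$.
\boite

{\sl Proof of Theorem \ref{saturation}.}
A minimizing sequence is bounded in $H^p$, since $|g|\le|\psi|+M$ on $J$ for
$g\in\cC$. By convexity, the arithmetic means of any subsequence are again
admissible and minimizing. Lemma \ref{komlos} and Fatou's lemma now provide a
solution.

If $\cC$ has a single element there is nothing more to prove. If $f$ extends
to $\cC$, all solutions agree on $I$ and hence coincide. In the remaining case
let $g_0$ be any solution, choose $d\in\cD_p({g_0}_{|_I}-f)$ as in
(\ref{nearest}), and apply Lemma \ref{necess} with $k=\bar d\vee0$. The
function $F=\bar d\vee\lambda\bar u$ belongs to $N_0^+$, and it is not the
zero function because $f\ne{g_0}_{|_I}$. Hence $F\ne0$ a.e., so $\lambda>0$
a.e. on $J$, and $|u|=M$ by (\ref{mult}).

Finally, the midpoint of two solutions is a solution, and all three saturate
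the constraint. As disks are strictly convex, the two solutions agree on $J$,
hence everywhere.
\boite

\section{The critical point equation}
\label{critpsec}
The multiplier of Lemma \ref{necess} gives a necessary condition for
optimality. Our main result says that this condition is also sufficient.

\begin{theorem}
\label{main}
Assume that $\cC$ has more than one element and that $f\in L^p(I)$ does not
extend to $\cC$. A function $g_0\in H^p$ solves problem {\rm(\ref{problem})}
if and only if
\begin{itemize}
\item[(i)] $|g_0-\psi|=M$ a.e. on $J$, and
\item[(ii)] there are $\lambda\in\Lambda$ and $d\in\cD_p({g_0}_{|_I}-f)$ such
that
\begin{equation}
\label{crit}
d\vee\lambda\,(g_0-\psi)\in\bar N_0^+.
\end{equation}
\end{itemize}
The functions $\lambda$ and $d$ are then unique, $\log\lambda\in L^1(J)$, and
{\rm(\ref{bound})} holds with $k=\bar d\vee0$.
\end{theorem}
{\bf Remark:} For $p>1$ we simply have $d=|g_0-f|^{p-2}(g_0-f)$.
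\medskip

If $F(g-g_0)$ were summable for $g\in\cC$, with $F$ as in (\ref{mult}), then
sufficiency would follow at once from (\ref{mean}) and (\ref{ident}). However,
(\ref{defLambda}) only controls the real part of this function, and the real
part of a member of $N_0^+$ may be summable and have non-zero mean, as
$z/(1-z)$ shows. We shall join $g$ to $g_0$ through admissible functions whose
differences can be integrated against $F$. They are supplied by the next
lemma.

\begin{lemma}
\label{variation}
Let $g_0,g\in\cC$ be distinct and put $h=g_0-g$. There is $A\in\cP$ with the
following properties.
\begin{itemize}
\item[(a)] $\re A>0$ a.e. on $\TT$, and $\bar uhA\ge0$ a.e. on the subset of
$J$ where $|u|=M$.
\item[(b)] Let $\cK=\{K\in\cP;\ \re K\ge\re A\mbox{ a.e. on }\TT\}$. For every
$K\in\cK$, the function
\[
g_K=g_0-hA/K
\]
belongs to $\cC$, and $|g_K-g_0|\le|h|\vee2M$.
\end{itemize}
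\end{lemma}
{\sl Proof.}
On $J$, set $a=M^2-|u|^2+u\bar h$. Since $u-h=g-\psi$ and $h\neq0$ a.e., we
have
\[
2\re a=(M^2-|u|^2)+(M^2-|u-h|^2)+|h|^2>0.
\]
Let $\alpha=0\vee\arg a$, with values in $(-\pi/2,\pi/2)$, and
$A=\exp(i\cH\alpha)$. The argument of $A$ in $\DD$ is the Poisson integral of
$\alpha$, so $A\in\cP$. On $\TT$ we have
$A=e^{-\widetilde\alpha}e^{i\alpha}$. Thus $A>0$ on $I$ and $a/A>0$ on $J$.
Where $|u|=M$ it holds that $\bar uh=\bar a$, and (a) follows.

Let $K\in\cK$, so that $g_K\in N^+$. On $I$ we have $|A|=\re A\le|K|$, whence
$|g_K-g_0|\le|h|$. On $J$, put $x=K/A$ and expand around $x=1$:
\[
M^2|x|^2-|ux-h|^2=\bigl(M^2-|u-h|^2\bigr)+2\re\bigl(a(x-1)\bigr)
+\bigl(M^2-|u|^2\bigr)|x-1|^2.
\]
The three terms on the right are non-negative, the second because
$a(x-1)=(a/A)(K-A)$. Therefore $|g_K-\psi|=|u-h/x|\le M$, and so
$|g_K-g_0|\le2M$ on $J$. Altogether $g_K\in N^+\cap L^p(\TT)=H^p$, which
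proves (b).
\boite

\begin{lemma}
\label{suff}
Let $g_0\in\cC$ and $k\in L^q(\TT)$. If there is a multiplier for $(g_0,k)$,
then {\rm(\ref{VI})} holds.
\end{lemma}
{\sl Proof.}
Let $\lambda$ and $F$ be as in (\ref{mult}), and define
\[
\Delta(g)=\int_J\lambda\re\bigl(\bar u\,(g_0-g)\bigr)\,d\ell,\qquad g\in\cC.
\]
The integrand is non-negative by (\ref{ident}). We proceed in four steps.

\medskip
\emph{Step 1: $\Delta$ is bounded on bounded subsets of $\cC$.}
Let $g\in\cC$ and $g'=(g+g_0)/2$. Where $\lambda>0$, (\ref{ident}) gives
\[
M^2-|g'-\psi|^2=\re\bigl(\bar u\,(g_0-g)\bigr)-\tfrac14|g_0-g|^2
\ge\tfrac12\re\bigl(\bar u\,(g_0-g)\bigr).
\]
As $\lambda\in\Lambda$, it follows that $\Delta$ is finite on $\cC$. Suppose
that $(g_n)_{n\ge1}$ is a bounded sequence in $\cC$ with $\Delta(g_n)\ge2^n$.
The series $\sum2^{-n}g_n$ converges in $H^p$ and a.e. to some $g\in\cC$, and
monotone convergence gives $\Delta(g)=\sum2^{-n}\Delta(g_n)=\infty$, a
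contradiction.

\medskip
\emph{Step 2: a distributional estimate.}
From now on fix $g\in\cC$ with $g\ne g_0$, and use the notation of Lemma
\ref{variation}. The function $R=\lambda\bar uhA$ is non-negative on $J$. The
$g_K$ form a bounded subset of $\cC$, so by Step 1 there is $C<\infty$ with
\begin{equation}
\label{unif}
\Delta(g_K)=\int_JR\,\re\frac1K\,d\ell\le C,\qquad K\in\cK.
\end{equation}
If $\re\zeta>0$ and $|\zeta|\le T$, then
\[
\int_{-2T}^{2T}\re\frac1{\zeta+it}\,dt\ge2\arctan\frac{T}{\re\zeta}
\ge\frac\pi2.
\]
Now $K+it\in\cK$ whenever $K\in\cK$ and $t\in\RR$. Write (\ref{unif}) for
$K+it$ and integrate over $|t|\le2T$. Since $8/\pi<3$, we obtain the first of
the two inequalities
\begin{equation}
\label{distrib}
\int_{J\cap\{|K|\le T\}}R\,d\ell\le3CT,\qquad
\int_{J\cap\{|K|>T\}}\frac R{|K|^2}\,d\ell\le\frac{12C}T,
\end{equation}
valid for all $K\in\cK$ and $T>0$. The second follows from the first by
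summing over the sets $\{2^nT<|K|\le2^{n+1}T\}$, $n\ge0$.

\medskip
\emph{Step 3: choice of $K$.}
The function $K_0=\cH(\re A)$ belongs to $\cK$. By (\ref{Kolm}) there are
numbers $T_j\ge1$, $j\ge1$, such that the sets $E_j=\{|K_0|>T_j\}$ satisfy
$T_j\ell(E_j)\le j^{-4}$. Then
\[
\nu=1+\sum_{j\ge1}j^2T_j\,\chi_{E_j}
\]
is summable, where $\chi_E$ is the characteristic function of $E$. Fix
$\varepsilon>0$ and put
\[
K=A+\varepsilon\cH\nu\in\cK,\qquad\tau_j=jT_j.
\]
Clearly $K+\tau_j\in\cK$. \emph{We claim} that
\begin{equation}
\label{vanish}
\Delta(g_{K+\tau_j})=\int_J\frac{R\,\re K}{|K+\tau_j|^2}\,d\ell
+\int_J\frac{\tau_jR}{|K+\tau_j|^2}\,d\ell\ \longrightarrow\ 0.
\end{equation}
Note that $|K+\tau_j|\ge\max(|K|,\tau_j)$. The first integral tends to $0$ by
dominated convergence, in view of (\ref{unif}). We split the second one
according to $E_j$. Off $E_j$ we have $|K_0|\le T_j$, and we use the first
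inequality in (\ref{distrib}) for $K_0$. On $E_j$ we have
$|K|\ge\varepsilon\nu>\varepsilon j^2T_j$, and we use the second inequality
for $K$. This gives
\[
\int_J\frac{\tau_jR}{|K+\tau_j|^2}\,d\ell
\le\frac{3CT_j}{\tau_j}+\frac{12C\tau_j}{\varepsilon j^2T_j}
=\frac{3C}j+\frac{12C}{\varepsilon j},
\]
and (\ref{vanish}) is proved.

\medskip
\emph{Step 4: conclusion.}
The function $F\,(g_{K+\tau_j}-g_K)$ belongs to $N_0^+$, and on $\TT$ it is
equal to
\[
k\,(g_{K+\tau_j}-g_K)+\Bigl(0\vee R\Bigl(\frac1K-\frac1{K+\tau_j}\Bigr)\Bigr).
\]
The first term is summable by H\"older's inequality. The second is at most
$\tau_jR/|K|^2$ in modulus on $J$, so it is summable by (\ref{distrib}),
because $|K|>\varepsilon$ a.e. Thus (\ref{mean}) applies, and taking real
parts we get
\[
\re\int_\TT k\,(g_K-g_{K+\tau_j})\,d\ell=\Delta(g_K)-\Delta(g_{K+\tau_j}).
\]
As $j\to\infty$, $g_{K+\tau_j}$ tends to $g_0$ a.e., and the convergence is
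dominated in $L^p(\TT)$ by Lemma \ref{variation}(b). Hence, by (\ref{vanish}),
\[
\re\int_\TT k\,(g_K-g_0)\,d\ell=\Delta(g_K)\ge0.
\]
Finally let $\varepsilon\to0$. Then $g_K\to g_0-h=g$ a.e., with the same
domination, and (\ref{VI}) follows.
\boite

{\sl Proof of Theorem \ref{main}.}
Necessity of (i) and (ii), along with (\ref{bound}), was obtained in the proof
of Theorem \ref{saturation}. Conversely, (i) and (ii) imply that $g_0\in\cC$
and that $\lambda$ is a multiplier for $(g_0,\bar d\vee0)$. By Lemma
\ref{suff} the inequality (\ref{nearest}) holds, so $g_0$ is the solution.

Two functions of the form (\ref{crit}) agree on the subset of $I$ where
$g_0\ne f$. This set has positive measure, so they coincide, and $d$,
$\lambda$ are unique. Lastly, the function (\ref{crit}) is not zero and has
modulus $\lambda M$ on $J$. Since $\log M\in L^1(J)$ by Lemma \ref{room}, we
get $\log\lambda\in L^1(J)$.
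\boite

The cone $\Lambda$ is easy to describe when the constraint is \emph{strictly
feasible}, by which we mean that $\log M\in L^1(J)$ and
\begin{equation}
\label{Slater}
|g_*-\psi|\le\kappa M\ \mbox{ on } J,\qquad
\mbox{for some } g_*\in H^p\mbox{ and }\kappa<1.
\end{equation}
In this case $\cC$ has more than one element by Lemma \ref{room}. Of course
(\ref{Slater}) holds if $\psi=0$.

\begin{corollary}
\label{corSlater}
If the constraint is strictly feasible, then $\Lambda$ consists of those
$\lambda\ge0$ for which $\lambda M^2\in L^1(J)$, and in Theorem
{\rm\ref{main}} the relation {\rm(\ref{crit})} is equivalent to
\[
d\vee\lambda\,(g_0-\psi)\in\bar w_M^{-1}\bar H_0^1.
\]
In particular, the saturation and the characterization of the solution in
{\rm\cite[thms 2, 4 and cor. 2, 3]{BLS}} hold without the hypothesis
$\ell(\partial I)=0$.
\end{corollary}
{\sl Proof.}
For the first assertion, take $g=g_*$ in (\ref{defLambda}). The product of the
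function (\ref{crit}) by $\bar w_M$ has modulus $|d|\vee\lambda M^2$, which is
summable, so it lies in $\bar N_0^+$ exactly when it lies in $\bar H_0^1$.
\boite

Lemmas \ref{necess} and \ref{suff} together describe all supporting
functionals of $\cC$. They apply also to $J=\TT$, in which case $\cC$ is the
solution set of a weighted Nehari problem. This covers the variant considered
in \cite{Schneck} for finite $p$, with no continuity assumption on the data.

\begin{corollary}
\label{corwhole}
Let $J=\TT$ and assume that $\cC$ has more than one element. Let
$0<\ell(E)<1$, and let $f\in L^p(E)$ satisfy $|f-\psi|\le M$ on $E$ without
being the trace of a member of $\cC$. Then $f$ has a unique best approximant
$g_0\in\cC$ in $L^p(E)$, and $|g_0-\psi|=M$ a.e. on $\TT\setminus E$.
\end{corollary}
{\sl Proof.}
Existence follows from Lemma \ref{komlos} as before. Apply Lemma \ref{necess}
with $k=\bar d$ on $E$ and $k=0$ elsewhere, $d$ being given by
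(\ref{nearest}). On $E$ we have
\[
\re\bigl(F(g_0-f)\bigr)=|g_0-f|^p+\lambda\bigl(M^2-\re(\bar u(f-\psi))\bigr)
\ge|g_0-f|^p,
\]
so $F$ is not the zero function. Hence $\lambda>0$ and $|u|=M$ a.e. off $E$.
Uniqueness follows by considering midpoints.
\boite

\section{The dual functional and Carleman's formula}
\label{Carlsec}
In this section $p=2$, the constraint is strictly feasible, and $f$ does not
extend to $\cC$. The set $I$ is still arbitrary. Subtracting $g_*$ from $f$,
from $\psi$ and from all approximants, we assume that $|\psi|\le\kappa M$. Put
$\varphi=f\vee\psi$ and $\Lambda_+=\{\mu\in\Lambda;\ \log\mu\in L^1(J)\}$. For
$\mu\in\Lambda_+$, the Lagrangian and the dual functional are
\[
\cL(g,\mu)=\|f-g\|^2_{L^2(I)}+\int_J\mu\,\bigl(|g-\psi|^2-M^2\bigr)\,d\ell,
\qquad\Phi(\mu)=\inf_{g\in H^2}\cL(g,\mu).
\]
Since $\mu M^2$ is summable, $w_{\mu^{1/2}}\varphi\in L^2(\TT)$, and we can
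form the Carleman integral
\[
g_\mu(z)=\frac{{\bf P}_+(w_{\mu^{1/2}}\varphi)(z)}{w_{\mu^{1/2}}(z)}
=\frac1{2i\pi}\int_\TT\frac{w_{\mu^{1/2}}(\xi)}{w_{\mu^{1/2}}(z)}\,
\frac{\varphi(\xi)}{\xi-z}\,d\xi,\qquad z\in\DD.
\]
For $\psi=0$ and $\ell(\partial I)=0$, the next result is contained in
\cite[thm 5, prop. 3, 4]{BLS}. The passage from the critical point equation to
Carleman's formula is taken from there.

\begin{theorem}
\label{Carleman}
For every $\mu\in\Lambda_+$,
\begin{equation}
\label{Phi}
\Phi(\mu)=\cL(g_\mu,\mu)
=\|{\bf P}_-(w_{\mu^{1/2}}\varphi)\|_{L^2(\TT)}^2-\int_J\mu M^2\,d\ell.
\end{equation}
If $g_0$ is the solution to {\rm(\ref{problem})} and $\lambda$ its multiplier,
then $g_0=g_\lambda$ and
\[
\|f-g_0\|^2_{L^2(I)}=\Phi(\lambda)=\max_{\mu\in\Lambda_+}\Phi(\mu).
\]
\end{theorem}
{\sl Proof.}
Write $w=w_{\mu^{1/2}}$, so that
$\cL(g,\mu)=\|wg-w\varphi\|^2_{L^2(\TT)}-\int_J\mu M^2\,d\ell$. For $g\in H^2$
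this is finite exactly when $wg\in H^2$. The space $H^2\cap wH^2$ contains the
product of $H^2$ by the outer function with modulus $\min(1,|w|)$, hence it is
dense in $H^2$ by Beurling's theorem. Thus $\Phi(\mu)$ is the minimum of
$\cL(\cdot,\mu)$ over $w^{-1}H^2$, and (\ref{Phi}) follows.

Now take $\mu=\lambda$. Equation (\ref{crit}) says that
$|w|^2(g_0-\varphi)\in\bar N_0^+$. Dividing by $\bar w$, we get
$w(g_0-\varphi)\in\bar N_0^+\cap L^2(\TT)=\bar H_0^2$. As $wg_0$ lies in
$N^+\cap L^2(\TT)=H^2$, we conclude that $wg_0={\bf P}_+(w\varphi)$, that is,
$g_0=g_\lambda$. By saturation,
$\Phi(\mu)\le\cL(g_0,\mu)=\|f-g_0\|^2_{L^2(I)}$ for all $\mu\in\Lambda_+$, and
equality holds at $\lambda$ by (\ref{Phi}).
\boite

The derivative of $\Phi$ is computed in \cite[prop. 5]{BLS} under the
assumption that $|f|^2\in L\log^+L$, and it is asked there whether
$f\in L^2(I)$ suffices. It does, and the remainder is quadratic.

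\begin{proposition}
\label{deriv}
Let $\mu\in\Lambda_+$, and let $h$ be a real measurable function on $J$ with
$|h|\le\varepsilon\mu$, where $\varepsilon<1$. Then
\[
-\frac{\varepsilon^2}{1-\varepsilon}\,\|w_{\mu^{1/2}}\varphi\|^2_{L^2(\TT)}
\le\Phi(\mu+h)-\Phi(\mu)-\int_Jh\,\bigl(|g_\mu-\psi|^2-M^2\bigr)\,d\ell\le0.
\]
\end{proposition}
{\sl Proof.}
Put $w=w_{\mu^{1/2}}$ and $N=\|w\varphi\|_{L^2(\TT)}$, and note that
$\|w(g_\mu-\varphi)\|_{L^2(\TT)}\le N$. The space $w^{-1}H^2$ does not change
when $\mu$ is replaced by $\mu+h\in\Lambda_+$. By the previous proof,
$\Phi(\mu+h)$ is thus the minimum of $\cL(g_\mu+v,\mu+h)$ over
$v\in w^{-1}H^2$. Set $t=\|wv\|_{L^2(\TT)}$. By orthogonality
$\cL(g_\mu+v,\mu)=\Phi(\mu)+t^2$, so the quantity to be estimated is the
minimum over $v$ of
\[
t^2+\int_Jh\,\bigl(|v|^2+2\re(\bar v(g_\mu-\psi))\bigr)\,d\ell.
\]
This vanishes at $v=0$, and it is always at least
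$(1-\varepsilon)t^2-2\varepsilon Nt\ge-\varepsilon^2N^2/(1-\varepsilon)$.
\boite

Another question, at the end of \cite[sec. 3]{BLS}, is whether $g_0$ has
bounded mean oscillation when $f$ is bounded. The answer is negative, already
for an arc.

\begin{proposition}
\label{bmo}
Let $\psi=0$ and $M=1$.
\begin{itemize}
\item[(a)] If $f\in L^r(I)$ with $2\le r<\infty$, then
\[
\int_I|g_0|^r\,d\ell+\int_J\lambda^{r/2}\,d\ell
\le\bigl(\sin(\pi/r)\bigr)^{-r}\int_I|f|^r\,d\ell.
\]
\item[(b)] If $I$ is the upper half circle, there is $f$ with $|f|=1$ on $I$
such that $g_0\notin BMO$.
\end{itemize}
\end{proposition}
{\sl Proof.}
By Theorem \ref{Carleman}, the function
${\bf P}_+(w_{\lambda^{1/2}}f\vee0)$ has modulus $|g_0|\vee\lambda^{1/2}$.
Since ${\bf P}_+$ has norm $1/\sin(\pi/r)$ on $L^r(\TT)$ \cite{HV}, we get (a).

For (b) we read Carleman's formula backwards, as in \cite[thm 5]{BLS}. Let
$h\in L^2(I)$ be non-zero and $G={\bf P}_+(h\vee0)$. Neither $G$ nor
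${\bf P}_-(h\vee0)$ is the zero function, because $h\vee0$ vanishes on $J$.
Put $w=w_{|G|}$, and define
\[
f=h/w\ \mbox{ on } I,\qquad g_0=G/w,\qquad\lambda=|G|^2\ \mbox{ on } J.
\]
Then $|f|=|h|$ and $|g_0|=|G|\vee1$, so $g_0\in\cC$. Moreover
$\lambda\in L^1(J)$, and
\[
(g_0-f)\vee\lambda g_0=-\bar w\,{\bf P}_-(h\vee0)
\]
is a non-zero member of $\bar H_0^1$. By Lemma \ref{suff}, $g_0$ is the
solution associated with $f$, and $f\neq{g_0}_{|_I}$.

Take $h=1$ on the upper half circle. Then
$\im G(e^{i\theta})=\frac1{2\pi}\log|\tan(\theta/2)|$. Hence
$|g_0(e^{i\theta})|\to\infty$ as $\theta\to0^+$, whereas
$|g_0(e^{i\theta})|=1$ for $-\pi<\theta<0$. The mean oscillation of $g_0$ over
the arc $|\theta|<\eta$ is at least
$\frac12(\inf_{0<\theta<\eta}|G(e^{i\theta})|-1)$, which is unbounded as
$\eta\to0$.
\boite

\noindent{\bf Remark:} The exponent $r/2$ in (a) cannot be increased. In the
last construction take $h(e^{i\theta})=\theta^{-\beta}$ with $0<\beta<1/r$.
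Then $f\in L^r(I)$, while for small $s>0$
\[
\lambda^{1/2}(e^{-is})\ge
\frac1{4\pi}\Bigl|\int_0^\pi t^{-\beta}\cot\frac{s+t}2\,dt\Bigr|
\ge c\,s^{-\beta}
\]
with $c>0$. Accordingly, the exponent of summability of $\lambda$ in the last
sentence of \cite[thm 4]{BLS} should be halved.

\section{Sharpness of the results}
\label{sharp}
Without strict feasibility, the Smirnov class in (\ref{crit}) cannot be
replaced by any Hardy class $H^s$, $s>0$, even when $M=1$. In fact, the
conclusion $\log\lambda\in L^1(J)$ of Theorem \ref{main} is the best possible
restriction on the growth of $\lambda$, whatever $I$ and $p$.

\begin{proposition}
\label{wild}
Let $0<\ell(I)<1$, $1\le p<\infty$ and $M=1$. Let
$\Theta:[1,\infty)\to[0,\infty)$ satisfy $\Theta(t)/\log t\to\infty$ as
$t\to\infty$. There are unimodular functions $f$ on $I$ and $\psi$ on $J$,
meeting the hypotheses of Theorem {\rm\ref{main}}, for which $\lambda\ge1$ and
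$\int_J\Theta(\lambda)\,d\ell=\infty$.
\end{proposition}
{\sl Proof.}
Set $N_0=1$. For $j\ge1$, put inductively $\eta_j=2^{-j}N_{j-1}^{-2}$ and
choose $N_j>N_{j-1}$ so large that
\[
\eta_j\,\Theta(N_j)\ge\log N_j\ge1/\ell(J).
\]
There are disjoint sets $E_j\subset J$ with $\ell(E_j)=\eta_j/\log N_j$. Let
$\lambda=N_j$ on $E_j$, and $\lambda=1$ on the rest of $J$. Then
$\int_J\log\lambda\,d\ell\le1$ and $\int_J\Theta(\lambda)\,d\ell=\infty$.
Define
\[
F=zw_\lambda\in N_0^+,\qquad f\vee\psi=-\bar F/|F|.
\]

Clearly $0\in\cC$. To find a second element, let
$V=\exp\cH(\ell(J)\chi_I-\ell(I)\chi_J)$. This function is bounded, $V(0)=1$,
and $|V|<1$ on $J$. Hence $g=(V-1)/F$ is a non-zero member of $H^\infty$, and
$|g-\psi|=|V+\lambda-1|/\lambda\le1$ on $J$.

Next we show that $g_0=0$. Put $\phi_j=0\vee\log^+(\lambda/N_j)$ and
$F_j=F\exp(-\cH\phi_j)$. Then $F_j\in H_0^\infty$ with $|F_j|\le N_j$, and
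\[
\|\phi_j\|_{L^1(\TT)}\le\sum_{n>j}\eta_n\le2^{-j}N_j^{-2}.
\]
On $J$ we have $-F_j\psi=|F_j|\exp(-i\widetilde\phi_j)$. Let $g\in\cC$. Using
(\ref{mean}), the inequality $1-\cos x\le2|x|^{1/2}$ and (\ref{Kolm}), we get
\[
\begin{split}
\re\int_IF_jg\,d\ell
&=-\re\int_JF_j(g-\psi)\,d\ell-\re\int_JF_j\psi\,d\ell\\
&\ge-\int_J|F_j|\,(1-\cos\widetilde\phi_j)\,d\ell\ \ge\ -2C_0\,2^{-j/2}.
\end{split}
\]
On $I$, the functions $F_j=F\exp(-i\widetilde\phi_j)$ are unimodular and tend
to $F$ in measure. Therefore $\re\int_IFg\,d\ell\ge0$. This is (\ref{nearest})
for $g_0=0$ and $d=-f=\bar F$. So the solution is $0$, and in particular $f$
does not extend to $\cC$. Finally, the function (\ref{crit}) agrees with
$\bar F$ on $I$, hence on $\TT$. Since $\bar F=\lambda(0-\psi)$ on $J$, the
multiplier is $\lambda$.
\boite

On the other hand, the requirement $\lambda\in\Lambda$ cannot be omitted from
Theorem \ref{main}. Let $p=2$, $\psi=0$, $M=1$, and let $J$ be the right half
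circle. The function $F=-z/(1-z)^2\in N_0^+$ is equal to $|1-z|^{-2}$ on
$\TT$. Put $f=1-F$ on $I$. This function does not extend to $\cC$, since
$1-F\in N^+\setminus H^2$. The constant $1$ satisfies (i), and also
(\ref{crit}) with $\lambda=F_{|_J}$. Yet it is not the solution, because
$1/2\le f\le3/4$ and the constant $3/4$ does better. Here the integral in
(\ref{defLambda}) is finite for $g=(1+z)/2$. So it would not be enough to test
(\ref{defLambda}) on an arbitrary function of the kind given by Lemma
\ref{room}.

We close with the case $p=\infty$, where saturation fails. Let $I$ be the
right half circle, $f(e^{i\theta})={\rm sgn}\,\theta$ for $|\theta|<\pi/2$,
$\psi=0$ and $M=1$. Suppose that $g\in H^\infty$ and
$\|f-g\|_{L^\infty(I)}<1$. Then $f\re g$ is bounded below on $I$ by a positive
constant, and therefore
\[
\im g(r)=\im g(0)-\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{2r\sin\theta}{|e^{i\theta}-r|^2}\,\re g(e^{i\theta})\,d\theta
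\ \longrightarrow\ -\infty\qquad\mbox{as } r\to1^-,
\]
which is absurd. Thus $g_0=0$ is a best approximant, and it saturates the
constraint nowhere.

\end{document}
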